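\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Ap}{\A_{F,\mathbf{f}}^{(p)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
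\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tate}{Tate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Degeneracy maps and Hecke operators]{Degeneracy maps and Hecke
operators on Iwahori-level Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Diamond's theorem on Hecke operators at primes over
$p$ and their effect on $q$-expansions of Hilbert modular forms over general
base rings. It uses no compactification at Iwahori level. We also reprove the
underlying Kodaira--Spencer and cohomological vanishing theorems, including
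their toroidal versions. These follow from explicit equations which present the
Iwahori-level variety mod $p$, locally over the variety of level prime to $p$,
as a complete intersection in a product of projective lines.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the proofs of the main results of Diamond's
paper~\cite{D} on $p$-integral models of Hilbert modular varieties. As there,
the prime $p$ is arbitrary and may ramify in the totally real field.

The result towards which \cite{D} builds is that the operators $T_\gp$, for
$\gp|p$, preserve cusp forms, act on $q$-expansions by the classical formula,
and commute with one another, over general base rings
\cite[Thm.~6.6.1, Prop.~6.8.1, Cor.~6.8.2]{D}. This is Theorem~\ref{thm:main}
below. Diamond's proof has two layers. In the first \cite{KS}, $T_\gp$ is
defined by means of a Kodaira--Spencer isomorphism and a vanishing theorem. The
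latter rests on a deformation-theoretic analysis of the fibres of the
degeneracy map on each stratum, followed by the ``dicing'' argument
of~\cite{DKS}. In the second \cite{D}, both results and the resulting trace map
are extended to toroidal compactifications, where the effect on $q$-expansions
is computed. We replace the first layer by a Koszul complex, and we show that
the second is not needed for the Hecke operators.

After recalling the models in \S\ref{sec:models}, we prove in \S\ref{sec:eq}
that in characteristic $p$, over a formal neighbourhood of a point which is not
ordinary at $\gp$, the variety of level $U_0(\gp)$ is cut out in a product of
projective lines by a cycle of equations
$$v_{\sigma\theta}\,(v_\theta^{n_\theta}+h_\theta u_\theta^{n_\theta})=0,
\qquad n_\theta\in\{1,p\}.$$
This is the new ingredient. Its closest antecedents are the Key Lemma of Goren
and Kassaei~\cite{GK}, which for $p$ unramified gives such relations up to
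units in completed local rings, and the description of the fibres on individual
strata in \cite[Thm.~D]{DKS} and \cite[Thm.~B]{KS}. We use none of these
results, but we follow \cite{DKS} in exploiting Raynaud's line bundles.

In \S\ref{sec:KS} we deduce the vanishing theorem from the Koszul complex of
these equations, and the Kodaira--Spencer isomorphism from adjunction. We
obtain both in their toroidal forms \cite[Thms.~5.1.1, 5.2.1]{D}, taking the
construction of the compactifications as known. The short toric argument for
vanishing along the boundary is the one in~\cite{D}.

Finally, in \S\ref{sec:Tp} we treat $T_\gp$. A form over a torsion ring need
not lift to characteristic zero, but the morphism of sheaves defining $T_\gp$
does, and we compute this morphism on a Tate object, where it is determined by
its generic fibre. A reader who takes the definition of $T_\gp$ from \cite{KS},
as \cite{D} does, can omit \S\S\ref{sec:eq}--\ref{sec:KS} altogether.
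Computing Hecke operators on Tate objects is classical, and testing their
integrality on the ordinary locus is the method of Conrad~\cite[\S4.5]{con}.
(See \cite{ERX,FP} for other constructions of $T_\gp$, and \cite{DW,DM,DS} for
$q$-expansion formulas, under further hypotheses.)

\subsection*{Notation}
Let $F$ be totally real of degree $d>1$, with different $\gd$. Let $\CO$ be the
ring of integers of a sufficiently large finite extension $K$ of $\Q_p$, and
$\F$ an algebraic closure of its residue field. Write
$\Theta=\coprod_{\gp|p}\Theta_\gp$ for the set of embeddings $F\to K$, and
$\chi_{\vec n}(\alpha)=\prod_\theta\theta(\alpha)^{n_\theta}$ for
$\vec n\in\Z^\Theta$. For each $\gp|p$ we fix a totally positive
$\varpi_\gp\in F$ which is a uniformizer at $\gp$ and a unit at the other
primes over $p$. We let $\gP$ be a product of distinct primes over $p$, and put
$\varpi_\gP=\prod_{\gp|\gP}\varpi_\gp$.

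Given $\gp$, with ramification index $e$ and residue degree $f$, we number the
embeddings $\tau_i$ of $\CO_F/\gp$ in $\F$ by $i\in\Z/f\Z$, so that
$\tau_{i+1}=\tau_i^p$. The elements of $\Theta_\gp$ over $\tau_i$ are labelled
$(i,1),\dots,(i,e)$. For $\theta=(i,j)$ put
$$\sigma\theta=(i,j+1),\ \ n_\theta=1\quad\text{if $j<e$};\qquad
\sigma\theta=(i+1,1),\ \ n_\theta=p\quad\text{if $j=e$}.$$
Thus $\sigma$ permutes $\Theta_\gp$ cyclically. The level
$U=U^p\GL_2(\CO_{F,p})$ is assumed sufficiently small, and $\CK$ denotes a
dualizing sheaf relative to $\CO$.

\section{The integral models}\label{sec:models}

We collect the standard facts we need. We work throughout with the fine moduli
schemes, which carry a tilde in \cite{D} and~\cite{KS}.

\subsection{Level prime to $p$}\label{ss:Y}
Let $Y$ be the Pappas--Rapoport model of level $U$ (\cite{PR},
\cite[\S2.2]{KS}). It classifies abelian schemes $A$ with $\CO_F$-action,
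quasi-polarization and level structure, together with filtrations
$0=\CF_i^{(0)}\subset\dots\subset\CF_i^{(e)}$ of the $\tau_i$-components of the
$\gp$-parts $\omega_{A,\gp}$ of the cotangent space. For $\theta=(i,j)$, the
quotient $\CL_\theta=\CF_i^{(j)}/\CF_i^{(j-1)}$ is a line bundle on which
$\CO_F$ acts through $\theta$. There are also the determinant bundles
$\CN_\theta$ of \cite[\S2.3]{KS}, which the polarization trivializes. We put
$$\CA_{\vec k,\vec m}=\bigotimes_\theta\CL_\theta^{k_\theta}\otimes
\CN_\theta^{m_\theta},\qquad\omega=\CA_{\vec1,\vec0},\qquad
\delta=\CA_{\vec0,\vec1}.$$
The scheme $Y$ is smooth of relative dimension $d$, there is a
Kodaira--Spencer isomorphism $\CK_Y\cong\delta^{-1}\omega^2$, and the ordinary
locus is dense in the special fibre~\cite{RX}. We let $Y^\circ\subset Y$ be the
union of $Y_K$ and the ordinary locus. It is open, with complement of
codimension two.

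\subsection{Iwahori level}\label{ss:X}
Let $X=Y_0(\gP)$ be the scheme of \cite[\S2.4]{KS}. It classifies
$\CO_F$-linear isogenies $\psi:A_1\to A_2$ between objects of $Y$, with kernel
$G\subset A_1[\gP]$ of order $\Nm\gP$, which respect level structures and
filtrations and multiply the polarization by $\varpi_\gP$. It is a flat local
complete intersection of relative dimension $d$ over $\CO$. The degeneracy maps
$\pi_1,\pi_2:X\to Y$ are projective, and over $K$ they are \'etale of degree
$\prod_{\gp|\gP}(\Nm\gp+1)$. They differ by the Atkin--Lehner automorphism of
$X$. The decomposition $G=\prod G_\gp$ identifies $X$ with the fibre product of
the $Y_0(\gp)$ over $Y$ via $\pi_1$.

The $p$-integral quasi-isogeny $\psi'=\varpi_\gP\psi^{-1}$ also respects the
filtrations. Writing $\CL_{j,\theta}=\pi_j^*\CL_\theta$, we therefore have maps
$$\psi_\theta:\CL_{2,\theta}\to\CL_{1,\theta},\qquad
\psi'_\theta:\CL_{1,\theta}\to\CL_{2,\theta},\qquad
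\psi_\theta\psi'_\theta=\theta(\varpi_\gP).$$
On $\CN_\theta$, the map $\psi^*$ is $\theta(\varpi_\gP)$ times an isomorphism.
From the theory of local models (\cite{pappas,PR}; see \cite[\S\S3--4]{ERX} and
\cite[\S4]{KS}) we need only the following statement, for $\gP=\gp$.

\smallskip
\noindent\textbf{(LM)} \emph{If $\Sigma\cup\Sigma'=\Theta_\gp$, then the
subscheme of $X_\F$ defined by $\psi'_\theta=0$ for $\theta\in\Sigma$ and
$\psi_\theta=0$ for $\theta\in\Sigma'$ is smooth of pure dimension
$d-|\Sigma\cap\Sigma'|$.}
\smallskip

If $A[\gp^\infty]$ is ordinary at a geometric point of $Y_\F$, then the fibre
of $\pi_1:Y_0(\gp)\to Y$ has two points, with $G$ multiplicative or \'etale.
At the first, $\psi'$ is \'etale, so $\psi_\theta=0$ for all
$\theta\in\Theta_\gp$. Near such a point of $Y$ the map $\pi_1$ is finite, and
it is flat because its source is Cohen--Macaulay and its target is regular.

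\subsection{Level $U_1(\gP)$}\label{ss:Y1}
Each $G_\gp$ is a Raynaud scheme \cite[\S1.4]{ray}: the eigenspaces of
$(\CO_F/\gp)^\times$ on its augmentation ideal are line bundles. Let $L_i$ be
the one for the Teichm\"uller lift of $\tau_i$. In terms of local bases $l_i$,
the algebra $\CO_{G_\gp}$ has generators $l_i$ and relations
$l_i^p=a_il_{i+1}$, where $a_i$ represents the multiplication
$L_i^p\to L_{i+1}$. The generators of $G_\gp$ form the subscheme
$\prod l_i^{p-1}=\prod a_i$, and the product of these subschemes over $\gp|\gP$
is $\beta:Y_1(\gP)\to X$ (\cite{pappas}, \cite[\S5.1]{KS}). Hence
$\beta_*\CO_{Y_1(\gP)}$ is a direct sum of line bundles of the form
\begin{equation}\label{eqn:monomial}
\bigotimes_{\gp|\gP}\bigotimes_iL_{\gp,i}^{b_{\gp,i}},\qquad
0\le b_{\gp,i}\le p-1.
\end{equation}
We put $\varphi=\pi_1\circ\beta$.

\subsection{Toroidal compactifications}\label{ss:tor}
These occur only in Theorems~\ref{thm:vanish} and~\ref{thm:KS}, where $U=U(N)$
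and $\zeta_N\in\CO$. As in \cite[\S5]{D}, we choose cone decompositions so that
$Y^\tor$ is smooth, $X^\tor$ is smooth along its boundary, and $\pi_1,\pi_2$
extend. The reduced boundaries $Z_Y$ and $Z_X$ are divisors flat over $\CO$.

By construction (\cite[\S5]{rap}, \cite{lan}), the formal charts along the
boundary are completions of torus embeddings. On these charts $\pi_j$ is given
by a finite-index inclusion of character lattices $M_j\subset M$ and a
subdivision of cones. The map $\psi$ extends to an isogeny of semi-abelian
schemes, and the Kodaira--Spencer isomorphism of $Y$ extends to
$\CK_{Y^\tor}(Z_Y)\cong\delta^{-1}\omega^2$ \cite[\S7.3]{theta}.

To define $Y_1(\gP)^\tor$ (for $U$ which is $\gP$-neat, as in \cite[\S4]{D}),
one extends each $G_\gp$ over $X^\tor$ so that on each formal chart it is
constant or dual to a constant group, and one again takes generators. Thus
$\beta$ remains finite flat, and $\beta_*\CO$ is free on each formal chart.

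\section{Equations for the degeneracy map}\label{sec:eq}

In this section $\gP=\gp$, $\varpi=\varpi_\gp$, and $\theta$ runs through
$\Theta_\gp$. Fix $y\in Y(\F)$ such that $A_y[\gp^\infty]$ is not ordinary.
This group is self-dual of height two over $\CO_{F,\gp}$, so it is connected,
with connected dual. Let $(S,\gm)$ be the completed local ring of $Y_\F$ at
$y$, and let $X_S$ be the base-change of $X$ via $\pi_1$. Let $\Omega$ be an
algebraic closure of the fraction field of $S$. Then $A_\Omega$ is ordinary,
and its subgroup $\mu=A_\Omega[\gp]^0$ defines a point $x_\mu\in X_S(\Omega)$.

\subsection{Line bundles}\label{ss:Q}
In the coordinate ring of $A[\gp^{e+1}]$ over $S$, let $\ga$ be the
augmentation ideal and $\gb$ the ideal of $A[\gp]$. Over $X_S$ we also have the
ideal $\fg$ of $G$, with $\gb\subset\fg\subset\ga$. If $\gc$ is the ideal of a
finite flat subgroup, then $\gc/\ga\gc$ is the cotangent space of the quotient
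group, because the quotient map is flat. In characteristic $p$, the cotangent
space of a $\gp$-divisible group is that of its $\gp^e$-torsion. Therefore
\begin{equation}\label{eqn:cot}
\ga/\ga^2=\omega_{A_1,\gp},\qquad\fg/\ga\fg=\omega_{A_2,\gp},\qquad
\varpi^*:\ga/\ga^2\xrightarrow{\ \sim\ }\gb/\ga\gb.
\end{equation}
The inclusion $\fg\subset\ga$ induces $\psi^*$, and $\varpi^*:\ga\to\fg$
induces $\psi'^*$. From now on we work in the quotient $B$ of the coordinate
ring by $\ga\gb$, keeping the names of the ideals. By (\ref{eqn:cot}), $B$ is
finite free over $S$.

The group $(\CO_F/\gp)^\times$ acts through Teichm\"uller lifts, and a
subscript $i$ denotes the $\tau_i$-eigenspace. For $\theta=(i,j)$, let
$\ga_\theta^-\subset\ga_\theta\subset\ga_i$ be the preimages of
$\CF_i^{(j-1)}\subset\CF_i^{(j)}$. Define
$\fg_\theta^-\subset\fg_\theta\subset\fg_i$ in the same way from the filtration
for $A_2$. All of these are subbundles of $B\otimes_S\CO_{X_S}$. Since $\psi$
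respects the filtrations, we may form
$$Q_\theta^-=\ga_\theta^-/\fg_\theta^-,\qquad
Q_\theta=\ga_\theta/\fg_\theta,\qquad c_\theta:Q_\theta^-\to Q_\theta,$$
where $c_\theta$ is induced by inclusion. Counting ranks from
$Q_{(i,e)}=\ga_i/\fg_i=L_i$ shows that $Q_\theta^-$ and $Q_\theta$ are line
bundles. The following lemma is a filtered version of the usual description of
the co-Lie complex of a Raynaud scheme (cf.~\cite[Lemme~4.1]{liu}).

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item Raising to the power $n_\theta$ induces an isomorphism
$Q_\theta^{n_\theta}\cong Q_{\sigma\theta}^-$.
\item The maps $c_\theta$ and $\psi_\theta$ have the same zero scheme, and
$Q_\theta^-\otimes\CL_{1,\theta}\cong Q_\theta\otimes\CL_{2,\theta}$.
\item If $w\in\ga_\theta$ lifts a basis of $\CL_{1,\theta}$, then $\varpi^*w$
defines a section of $Q_\theta^-$ which is killed by $c_\theta$ and has the
same zero scheme as $\psi'_\theta$.
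\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a tautology unless $\theta=(i,e)$. In that case the map
$L_i^p\to(\ga^2/\ga\fg)_{i+1}$ is well defined, as $\fg^p\subset\ga\fg$, and it
suffices to show that it is surjective. Locally, lift each $l_r$ to $\ga_r$.
Then $\ga^2/\ga\fg$ is spanned by the monomials of degree at least two in the
$l_r$, and the relation $l_r^p=a_rl_{r+1}$ may be applied to any monomial
properly divisible by $l_r^p$. This leaves the $l_r^p$ and the monomials of
degree at least two with all exponents less than $p$. Non-constant monomials
with exponents less than $p$ have distinct characters, and $\tau_{i+1}$ is that
of $l_{i+1}$. So $l_i^p$ spans the $\tau_{i+1}$-eigenspace.

For (2) and (3), consider the rank two bundle $E=\ga_\theta/\fg_\theta^-$. It
has line subbundles $Q_\theta^-$ and $\CL_{2,\theta}=\fg_\theta/\fg_\theta^-$,
with respective quotients $\CL_{1,\theta}$ and $Q_\theta$. Both $c_\theta$ and
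$\psi_\theta$ have cokernel $E/(Q_\theta^-+\CL_{2,\theta})$, and both tensor
products in (2) are $\det E$. The class of $\varpi^*w$ in $E$ lies in both
subbundles, and as a section of the second it is $\psi'_\theta(w)$. This
gives~(3).
\end{proof}

Under (1), the composite $L_i^p\to L_{i+1}$ of
$c_{(i+1,1)},\dots,c_{(i+1,e)}$ is Raynaud's map $a_i$.

\subsection{Coordinates}\label{ss:coord}
We next choose two sections of each $Q_\theta$. This involves only $A$
over~$S$.

\begin{lemma}\label{lem:coord}
There are elements $u_\theta,w_\theta\in\ga_\theta$, each lifting a basis of
$\CL_\theta$, elements $v_\theta\in\ga_\theta^-$, and elements $h_\theta\in S$,
not all units, such that
\begin{equation}\label{eqn:normal}
\varpi^*w_{\sigma\theta}=v_\theta^{n_\theta}+h_\theta u_\theta^{n_\theta}
\qquad\text{and}\qquad
v_{\sigma\theta}\equiv u_\theta^{n_\theta}\bmod\gm B.
\end{equation}
\end{lemma}

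\begin{proof}
\emph{Construction modulo $\gm$.} We use the Dieudonn\'e module
$\D=\Hom(A_y[\gp^\infty],CW)$ defined by Witt covectors
\cite[Ch.~III]{fon}. It is free of rank two over
$\CO_{F,\gp}\otimes_{\Z_p}W(\F)$. Let $\langle m\rangle\in\ga/\gm\ga$ denote the
last component of the covector $m$. This map induces
$\D/\Fr\D\cong\omega_{A_y,\gp}$, and satisfies
$\langle\Fr m\rangle=\langle m\rangle^p$ and
$\langle[c]m\rangle=c\langle m\rangle$ for $c\in\F$. Moreover
\begin{equation}\label{eqn:add}
\langle\varpi m'+m\rangle=\varpi^*\langle m'\rangle+\langle m\rangle.
\end{equation}
Indeed each remaining term of the Witt addition law involves components of both
$\varpi m'$ and $m$, and so lies in $\ga\gb=0$.

Let $\D_\theta^-\subset\D_\theta\subset\D_i$ be the preimages of
$\CF_i^{(j-1)}\subset\CF_i^{(j)}$. Let $\Phi:\D_\theta\to\D_{\sigma\theta}^-$ be
the identity if $j<e$ and $\Fr$ if $j=e$. It is bijective, and
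$\langle\Phi m\rangle=\langle m\rangle^{n_\theta}$. In the plane
$\D_\theta/\varpi\D_\theta$ consider the two lines given by $\D_\theta^-$ and
$\Phi^{-1}(\varpi\D_{\sigma\theta})$. They coincide for some $\theta$.
Otherwise $\Phi$ would carry each first line isomorphically onto the next,
whereas $\Fr$ is nilpotent on $\D/\varpi\D$.

Choose $m_\theta\in\D_\theta$ on neither line. Then $\Phi m_{\sigma^{-1}\theta}$
spans the first line, so the second is spanned by
$\Phi m_{\sigma^{-1}\theta}-[c]m_\theta$ for some $c\in\F$, with $c=0$ when the
lines coincide. Hence
$$\Phi^2m_{\sigma^{-1}\theta}=\varpi m'_{\sigma\theta}+\Phi([c]m_\theta)$$
for some $m'_{\sigma\theta}\in\D_{\sigma\theta}\setminus\D_{\sigma\theta}^-$.
By (\ref{eqn:add}), the elements $u_\theta=\langle m_\theta\rangle$,
$v_{\sigma\theta}=u_\theta^{n_\theta}$, $w_\theta=\langle m'_\theta\rangle$ and
$h_\theta=-c^{n_\theta}$ satisfy (\ref{eqn:normal}) in $B/\gm B$.

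We claim that $u_\theta^{n_\theta}$ and $v_\theta^{n_\theta}$ are linearly
independent in $B/\gm B$. They span the same space as $v_{\sigma\theta}$ and
$\varpi^*w_{\sigma\theta}\ne0$, so it is enough to show that
$v_\rho\notin\varpi^*\ga_\rho$ for all $\rho\in\Theta_\gp$. If
$v_\rho\in\varpi^*\ga_\rho$, then
$v_\rho^{n_\rho}\in\varpi^*\ga_{\sigma\rho}^-$ (it is zero if $n_\rho=p$). By
(\ref{eqn:cot}),
$h_\rho v_{\sigma\rho}=\varpi^*w_{\sigma\rho}-v_\rho^{n_\rho}$ is then a
non-zero element of $\varpi^*\ga_{\sigma\rho}$. Thus $h_\rho\neq0$ and
$v_{\sigma\rho}\in\varpi^*\ga_{\sigma\rho}$. Continuing around the cycle shows
that no $h_\rho$ vanishes, a contradiction.

\emph{Lifting to $S$.} Lift the $u_\theta$ and $w_\theta$ arbitrarily. If
$j<e$, then $\varpi^*w_{\sigma\theta}$ lies in
$\ga_\theta=\ga_\theta^-\oplus Su_\theta$, and its components define the lifts
of $v_\theta$ and $h_\theta$.

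If $\theta=(i,e)$, lift $v_\theta$ arbitrarily. By the claim, $u_\theta^p$ and
$v_\theta^p$ span a direct summand of $B$ of rank two. We show that it contains
$\varpi^*w_{\sigma\theta}$, which may be checked over $\Omega$. The components
of $\Spec B_\Omega$ away from the identity are the non-trivial cosets of $\mu$
in $A_\Omega[\gp]$, and $(\CO_F/\gp)^\times$ permutes them simply transitively.
Consider the elements of $(\ga^2)_{i+1}\otimes_S\Omega$ which are constant on
each of these cosets. They form a space of dimension at most two: one for the
constants, and one for the identity component, where $\gb=\fg$ and we obtain
the fibre of $Q_{\sigma\theta}^-$ at $x_\mu$. This space contains $u_\theta^p$
and $v_\theta^p$, since Frobenius kills $\mu$. It also contains
$\varpi^*w_{\sigma\theta}$, which vanishes on $A[\gp]$. Hence
$\varpi^*w_{\sigma\theta}=\alpha v_\theta^p+hu_\theta^p$ with $\alpha,h\in S$.
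Here $\alpha\equiv1\bmod\gm$ and $h$ lifts $h_\theta$, so it remains only to
divide $w_{\sigma\theta}$ by $\alpha$.
\end{proof}

\subsection{The complete intersection}\label{ss:ci}
We view $u_\theta$ and $v_\theta$ as sections of $Q_\theta$, and use the same
letters for homogeneous coordinates on the factors of
$\mathbf{P}=\prod_\theta\PP^1_S$. Put
$z_\theta=v_\theta^{n_\theta}+h_\theta u_\theta^{n_\theta}$, and let
$W\subset\mathbf{P}$ be defined by the equations $v_{\sigma\theta}z_\theta=0$.

\begin{theorem}\label{thm:ci}
The sections $u_\theta,v_\theta$ generate $Q_\theta$, and the resulting
morphism $X_S\to\mathbf{P}$ is an isomorphism onto $W$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:Q} and~\ref{lem:coord}, $z_\theta$ has the same zero scheme
on $X_S$ as $\psi'_{\sigma\theta}$, and
\begin{equation}\label{eqn:c}
c_{\sigma\theta}(z_\theta)=0\ \text{ on $X_S$},\qquad
c_{\sigma\theta}(u_\theta^{n_\theta})=v_{\sigma\theta}\
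\text{ on the closed fibre $X_y$}.
\end{equation}
Note also that $u_\theta$ generates the cokernel of $c_\theta$, and that the
$u_\theta$ together generate the local Artinian algebra $B/\gm B$.

\emph{The morphism.} Suppose that $u_{\sigma\theta}$ and $v_{\sigma\theta}$
vanish at a point of $X_y$. Then $c_{\sigma\theta}$ is invertible there, so by
(\ref{eqn:c}) $u_\theta$ and $z_\theta$ vanish, and hence so does $v_\theta$.
Going around the cycle, all the $u_\theta$ vanish on $G$, which would make $G$
trivial. Thus $u_\theta,v_\theta$ generate $Q_\theta$ on $X_y$, and therefore
on $X_S$ by properness.

It follows that $Q_{\sigma\theta}^-$ is generated by $z_\theta$ and the class
of $v_{\sigma\theta}\in\ga_{\sigma\theta}^-$, since the latter restricts to
$u_\theta^{n_\theta}$ on $X_y$. So $v_{\sigma\theta}$ generates the image of
$c_{\sigma\theta}$, and it has the same zero scheme as $\psi_{\sigma\theta}$.
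As $\psi_{\sigma\theta}\psi'_{\sigma\theta}=0$, the morphism factors
through~$W$.

\emph{It is a closed immersion.} By properness and Nakayama's Lemma, it
suffices to show that a point of $X_y$, with values in any scheme, is
determined by its image. The image determines the triples
$(Q_\theta,u_\theta,v_\theta)$, hence the $c_\theta$ by (\ref{eqn:c}), and
hence the $a_i$ and the algebra $\CO_G$. It also determines the images of the
$u_\theta$ in the $L_i$, and so the surjection $B\to\CO_G$. This gives $G$, and
thus $A_2$ with its polarization and level structure. It also gives the maps
$\ga_{(i,1)}^-\to L_{i-1}^p$. Since
$\ga_\theta=\ga_\theta^-\oplus Su_\theta$, induction on $j$ now gives all the
maps $\ga_\theta\to Q_\theta$. Their kernels $\fg_\theta$ determine the
filtration for $A_2$.

\emph{The image.} For $\Sigma\subset\Theta_\gp$, define $W_\Sigma\subset W$ by
$v_\theta=0$ for $\theta\notin\Sigma$ and $z_\theta=0$ for
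$\sigma\theta\in\Sigma$. These closed subschemes cover $W$, and
$X_\Sigma=X_S\cap W_\Sigma$ is the base-change of the stratum in (LM) with
$\Sigma'=\Theta_\gp\setminus\Sigma$. Now $W_\emptyset=\Spec S$, and
$X_\emptyset$ contains $x_\mu$, which lies over the generic point. Therefore
$X_\emptyset=W_\emptyset$. On this scheme $z_\theta$ becomes $h_\theta$, so by
(LM) the $h_\theta$ lying in $\gm$ are part of a regular system of parameters
of $S$.

In the factor of $\mathbf{P}$ indexed by $\theta$, the equations of $W_\Sigma$
impose
\begin{itemize}
\item nothing, if $\theta\in\Sigma$ and $\sigma\theta\notin\Sigma$;
\item $v_\theta=0$ and $h_\theta=0$, if $\theta\notin\Sigma$ and
$\sigma\theta\in\Sigma$;
\item one of $v_\theta=0$ and $z_\theta=0$ otherwise, which defines a scheme
universally homeomorphic to $\Spec S$.
\end{itemize}
The first two cases occur equally often, so $W_\Sigma$ is empty or irreducible
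of dimension $d$. Thus $W$ and the $W_\Sigma$ are complete intersections in
$\mathbf{P}$, and have no embedded points.

We prove $X_\Sigma=W_\Sigma$ by induction on $|\Sigma|$, and may assume that
$\Sigma$ and $W_\Sigma$ are non-empty. Some $v_\theta$ with $\theta\in\Sigma$
vanishes at a point $x\in W_\Sigma$: take $\theta$ as in the first case above,
or with $h_\theta\in\gm$ if $\Sigma=\Theta_\gp$. The zero scheme of $v_\theta$
on $W_\Sigma$ lies in $W_{\Sigma\setminus\{\theta\}}$, hence in $X_S$. So the
ideal $\mathcal{I}$ of $X_\Sigma$ in $W_\Sigma$ satisfies
$\mathcal{I}_x\subset(v_\theta)$. By (LM), $v_\theta$ is not a zero-divisor on
$X_\Sigma$, so $\mathcal{I}_x=v_\theta\mathcal{I}_x$ and thus
$\mathcal{I}_x=0$. Since $W_\Sigma$ is irreducible without embedded points,
$\mathcal{I}=0$.

Finally, (LM) now shows that in each equation of $W$, the factor not used to
define $W_\Sigma$ is invertible at the generic point of $W_\Sigma$. So
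$W=W_\Sigma=X_\Sigma$ near that point. The ideal of $X_S$ in $W$ therefore
vanishes at all generic points, and hence is zero.
\end{proof}

\section{Cohomological vanishing and Kodaira--Spencer}\label{sec:KS}

We return to general $\gP$, and put
$$\CK_{X/Y}=\CK_X\otimes\pi_1^*\CK_Y^{-1},\qquad
\cD=\CK_{X/Y}\otimes\pi_1^*\omega\otimes\pi_2^*\omega^{-1}.$$

\subsection{The Koszul complex}\label{ss:koszul}
One computation treats all the line bundles we need.

\begin{proposition}\label{prop:koszul}
Let $\CE$ be one of the line bundles {\rm(\ref{eqn:monomial})}, or
$\pi_2^*\omega$, or $\cD^{\pm1}$. Then $R^i\pi_{1,*}\CE=0$ for $i>0$, and
$\pi_{1,*}\CE$ is locally free.
\end{proposition}

\begin{proof}
This is clear over $K$. Let $y\in Y(\F)$, and let $S$ be the completed local
ring of $Y_\F$ at $y$. As $X$ and $Y$ are flat over $\CO$, the derived
pull-back to $S$ of the perfect complex $R\pi_{1,*}\CE$ is $R\Gamma(X_S,\CE)$.
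It suffices to show that this is a free module placed in degree zero.

Let $\Theta'$ be the union of the $\Theta_\gp$ for those $\gp|\gP$ at which $y$
is not ordinary. By \S\ref{ss:X} and Theorem~\ref{thm:ci}, we have
$X_S=W\times_SS'$, where $S'$ is a non-zero finite free $S$-algebra and
$W\subset\mathbf{P}=\prod_{\theta\in\Theta'}\PP^1_S$ is defined by the
equations $v_{\sigma\theta}z_\theta=0$. Since $W$ has dimension $d$, it is a
complete intersection.

Line bundles on $\Spec S'$ are trivial. Adjunction and Lemma~\ref{lem:Q}
therefore give
$$\CK_{X/Y}\cong\bigotimes_{\theta\in\Theta'}Q_\theta^{(n_\theta+1)-2}
\cong\bigotimes_{\theta\in\Theta'}Q_\theta^-\otimes Q_\theta^{-1}
\cong\pi_2^*\omega$$
on $X_S$; in particular $\cD$ is trivial there. Recall also that
$L_i=Q_{(i,e)}$. So in every case $\CE$ is the pull-back of a bundle
$\CO_{\mathbf{P}}(\vec b)$ with $0\le b_\theta\le n_\theta-1$.

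The Koszul resolution of $\CO_W(\vec b)$ has one summand for each
$\Sigma\subset\Theta'$, placed in degree $-|\Sigma|$. It is the line bundle
whose degree on the factor $\theta$ is
$$b_\theta-n_\theta\mathbf{1}_\Sigma(\theta)
-\mathbf{1}_\Sigma(\sigma^{-1}\theta).$$
This number is $\ge-1$ if $\theta\notin\Sigma$, and $\le-1$ if
$\theta\in\Sigma$. By the K\"unneth formula, the cohomology of the summand is
free over $S$ and concentrated in degree $|\Sigma|$. Every contribution thus
has total degree zero, and $R\Gamma(W,\CO_W(\vec b))$ is free in degree zero.
Tensoring with $S'$ completes the proof.
\end{proof}

\subsection{Cohomological vanishing}\label{ss:vanish}
We now add the boundary, in the setting of \S\ref{ss:tor}.

\begin{theorem}\label{thm:vanish}
Let $\pi$ be one of $\pi_1,\pi_2:X^\tor\to Y^\tor$ or
$\varphi:Y_1(\gP)^\tor\to Y^\tor$. Then the structure sheaf and the dualizing
sheaf of the source have no higher direct images under $\pi$. Their direct
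images are locally free, of rank $\prod_{\gp|\gP}(\Nm\gp+1)$ for $\pi_1$ and
$\pi_2$, and of rank $\prod_{\gp|\gP}((\Nm\gp)^2-1)$ for $\varphi$.
\end{theorem}

\begin{proof}
Grothendieck duality gives
$R\pi_*\CK=R\mathcal{H}om(R\pi_*\CO,\CK_{Y^\tor})$, so we need only treat the
structure sheaf. The ranks are the degrees over $Y_K$. Over $Y$, the assertions
for $\pi_1$ and $\varphi$ follow from Proposition~\ref{prop:koszul} and
\S\ref{ss:Y1}, and the Atkin--Lehner automorphism gives the one for $\pi_2$.

At a point of $Z_Y$ we argue as in \cite[\S5.2]{D}. By the Theorem on Formal
Functions and \S\ref{ss:tor}, we may replace $\pi$ by the toric morphism
$T\to\Spec\CO[M_j\cap C^\vee]$, where $C$ is a cone for $Y^\tor$ and $T$ is
defined by $M$ and a subdivision of $C$. Then
$R\Gamma(T,\CO_T)=\CO[M\cap C^\vee]$ by \cite[Prop.~8.5.1]{dan}, applied over
$K$ and the residue field. This ring is Cohen--Macaulay~\cite{hoc} and finite
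over the regular subring $\CO[M_j\cap C^\vee]$, so it is locally free over it.
\end{proof}

\subsection{The Kodaira--Spencer isomorphism}\label{ss:KS}
Let $\jac:\pi_1^*\CK_Y\to\CK_X$ be the pull-back of differentials on the smooth
locus of $X$. Over $K$, both $\jac$ and
$\psi^*:\pi_2^*\omega\to\pi_1^*\omega$ are isomorphisms, so
$$s=(\Nm\gP)^{-1}\,\jac\otimes\,\psi^*$$
generates $\cD$ on $X_K$.

\begin{proposition}\label{prop:s}
The section $s$ extends to a generator of $\cD$ on $X$.
\end{proposition}

\begin{proof}
Consider an ordinary point of $X(\F)$. By Serre--Tate theory~\cite{katzST}, the
completion of $\pi_1$ there is the isogeny of formal tori given on character
groups by
$$T_pA_1(\F)\otimes_{\CO_{F,p}}T_pA_1^\vee(\F)\ \hookrightarrow\
T_pA_2(\F)\otimes_{\CO_{F,p}}T_pA_1^\vee(\F).$$
Its degree is the order of $G/G^0$. The completion of $\psi$ is an isogeny of
formal tori whose degree is the order of $G^0$. Such an isogeny acts on
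invariant forms of top degree by its degree, up to a unit. The two degrees have
product $\Nm\gP$, so $s$ generates $\cD$ over $Y^\circ$.

Thus $s^{\pm1}$ are sections of $\pi_{1,*}\cD^{\pm1}$ over $Y^\circ$. These
sheaves are locally free by Proposition~\ref{prop:koszul}, and
$Y\setminus Y^\circ$ has codimension two. So both sections extend, and their
product is still $1$.
\end{proof}

Over $K$, the Kodaira--Spencer isomorphism of \cite{KS} is the composite
$$\kappa:\ \CK_X\xrightarrow{\ \jac^{-1}\ }\pi_1^*\CK_Y\cong
\pi_1^*\omega\otimes\pi_1^*(\delta^{-1}\omega)
\xrightarrow{\ 1\otimes(\psi^*)^{-1}\ }
\pi_1^*\omega\otimes\pi_2^*(\delta^{-1}\omega)$$
(see \cite[Prop.~3.2.3]{KS}). We take this as the definition of $\kappa$.

\begin{theorem}\label{thm:KS}
The map $\kappa$ extends over $X^\tor$ to an isomorphism
$$\CK_{X^\tor}(Z_X)\cong\pi_1^*\omega\otimes\pi_2^*(\delta^{-1}\omega).$$
\end{theorem}

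\begin{proof}
The map $(\Nm\gP)^{-1}\psi^*$ is an isomorphism
$\pi_2^*\delta\to\pi_1^*\delta$, and it identifies $\kappa$ with $s^{-1}$. So
$\kappa$ is an isomorphism on $X$. It is also one on $X_K^\tor$. Indeed, $\psi$
is \'etale there, and on logarithmic forms $\jac$ is given in each chart by
$\wedge^dM_1\to\wedge^dM$, which is invertible over $K$. Since $Z_X$ is flat
over $\CO$, the complement of $X\cup X_K^\tor$ has codimension two. It lies in
the smooth locus, so $\kappa$ and its inverse extend across it.
\end{proof}

\section{Hecke operators at primes over $p$}\label{sec:Tp}

Let $\vec k,\vec m\in\Z^\Theta$, write $\CA=\CA_{\vec k,\vec m}$, and let $R$
be a Noetherian $\CO$-algebra. As in \cite[\S6.1]{D}, assume that $p$ is
nilpotent in $R$ or that $k_\theta+2m_\theta$ is independent of $\theta$.
Hilbert modular forms of sufficiently small level $U$ are the sections of $\CA$
on $Y_R$ which are invariant under the action of $\CO_{F,(p),+}^\times$ on
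polarizations. Let $M_{\vec k,\vec m,R}$ be the direct limit of these spaces
over $U$. An element $g\in\GL_2(\Ap)$ acts on it as $\|\det g\|$ times
pull-back, and the forms of arbitrary level $U$ prime to $p$ are the
$U^p$-invariants.

\subsection{The operator $T_\gp$}\label{ss:Tp}
Let $\gP=\gp$ and $\varpi=\varpi_\gp$, and assume that
\begin{equation}\label{eqn:ineq}
\sum_{\theta\in\Theta_\gp}\min\{m_\theta,\,m_\theta+k_\theta-1\}\ge0.
\end{equation}
On $\CL_\theta^{k_\theta-1}\otimes\CN_\theta^{m_\theta}$, the map $\psi^*$ is,
up to an isomorphism,
$\theta(\varpi)^{m_\theta}\psi_\theta^{k_\theta-1}
=\theta(\varpi)^{m_\theta+k_\theta-1}(\psi'_\theta)^{1-k_\theta}$. So by
(\ref{eqn:ineq}), the map
$\psi^*:\pi_2^*\CA_{\vec k-\vec1,\vec m}\to\pi_1^*\CA_{\vec k-\vec1,\vec m}$ is
defined over $\CO$. Following $s$ by the trace of Grothendieck duality gives
$$\mathrm{st}:\ \pi_{1,*}\pi_2^*\omega\cong
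\pi_{1,*}\CK_{X/Y}\otimes\omega\longrightarrow\omega.$$
This is the saving trace of \cite{KS}, as both equal
$(\Nm\gp)^{-1}\tr\circ\,\psi^*$ over $K$. By Proposition~\ref{prop:koszul},
formation of $\pi_{1,*}\pi_2^*\omega$ commutes with base-change to $R$. We may
therefore define, as in \cite[\S5.4]{KS},
$$t_R:\ \pi_{1,*}\pi_2^*\CA_R\xrightarrow{\ \psi^*\otimes1\ }
\CA_{\vec k-\vec1,\vec m,R}\otimes\pi_{1,*}\pi_2^*\omega_R
\xrightarrow{\ 1\otimes\mathrm{st}\ }\CA_R,\qquad
T_\gp f=t_R(\pi_2^*f).$$
On the fine moduli scheme, $t=t_\CO$ is defined whether or not
$\vec k+2\vec m$ is parallel. To compute $q$-expansions we will use just two
properties of this construction:
\begin{enumerate}
\item[(a)] over $K$, we have $t=(\Nm\gp)^{-1}\tr\circ\,\psi^*$;
\item[(b)] over $Y^\circ$, where $\pi_1$ is finite, $t_R$ is the base-change
of $t$.
\end{enumerate}

\subsection{Tate objects}\label{ss:tate}
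We recall the definition of $q$-expansions from \cite[\S\S4, 6]{rap} and
\cite[\S1.1]{katzCM}, with the conventions of \cite[\S7]{theta}. Shrinking $U$
and enlarging $\CO$, we take $U=U(N)$ and $\zeta_N\in\CO$. Call
$g\in\GL_2(\Ap)$ \emph{split} if the lattice
$H_g=F^2\cap\widehat{\CO}_F^2g^{-1}$ is a product $J\times I$ of fractional
ideals, and in that case put $M_g=N^{-1}\gd^{-1}I^{-1}J$. Every cusp has a
split representative, and left multiplication by diagonal matrices preserves
splitness.

Choose a totally positive $\Q$-basis $\alpha_1,\dots,\alpha_d$ of $F$. For a
lattice $M\subset F$, let $\Lambda(M)$ be the ring of series
$\sum_{\xi\in M}r_\xi q^\xi$ with $r_\xi\in\CO$, on whose support the functions
$\mathrm{Tr}_{F/\Q}(\alpha_i\xi)$ are bounded below. It is a domain of
characteristic zero. For split $g$, Mumford's construction gives a point
$$\Tate_g=(\gd^{-1}I\otimes\G_m)/q^{\gd^{-1}J}\ \in\ Y^\circ(\Lambda(M_g)),$$
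with polarization given by the determinant and level structure by $g$. The
pull-back of $\CA$ is canonically the extension of scalars of an invertible
$\CO$-module
$$\bigotimes_\theta(I^{-1})_\theta^{\otimes k_\theta}\otimes
(\gd I^{-1}J^{-1})_\theta^{\otimes m_\theta}.$$
This module does not depend on $g$, since $I$ and $J$ are prime to $p$, and we
fix a basis for it.

The value of a form $f$ at $\Tate_g$ is its $q$-expansion
$\sum_\xi r_\xi(f,g)q^\xi$. It is independent of the $\alpha_i$, and we set
$r_\xi(f,g)=0$ for $\xi\in F\setminus M_g$. The form is \emph{cuspidal} if all
the $r_0(f,g)$ vanish. By the $q$-expansion Principle \cite[Thm.~6.7]{rap}, it
is zero if all the $r_\xi(f,g)$ vanish.

Mumford's construction is functorial. If $a,b\in F$ are totally positive and
$\diag(a,b)$ carries $H_g$ into $H_{g'}$, it induces an isogeny from $\Tate_g$
to the pull-back of $\Tate_{g'}$ under $q^\xi\mapsto q^{b\xi/a}$. This isogeny
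acts on the module above by $\chi_{\vec m}(a)\chi_{\vec k+\vec m}(b)$.
Similarly, a central element $z\in(\Ap)^\times$ carries $\Tate_g$ to
$\Tate_{gz}$, so that
\begin{equation}\label{eqn:centre}
r_\xi(zf,g)=\|z\|^2\,r_\xi(f,gz).
\end{equation}

\subsection{The effect on $q$-expansions}\label{ss:main}
Let $x$ be the image of $\varpi$ in $(\Ap)^\times$, so that
$\|x\|=\Nm\gp/\Nm\varpi$. Following \cite[\S\S6.4, 6.7]{D}, let $S_\varpi$ be
$\|x\|$ times the action of the central element $x^{-1}$. For
$u\in(\Ap)^\times$, write $r_\xi^u(f)=r_\xi(f,\diag(u,1))$ for the coefficients
at the corresponding cusp at $\infty$.

\begin{theorem}\label{thm:main}
Assume {\rm(\ref{eqn:ineq})}.
\begin{enumerate}
\item The operator $T_\gp$ is a $\GL_2(\Ap)$-equivariant endomorphism of
$M_{\vec k,\vec m,R}$. It is compatible with base-change in $R$, and it is the
classical Hecke operator when $R$ is a $K$-algebra.
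\item For all $f\in M_{\vec k,\vec m,R}$, $u\in(\Ap)^\times$ and $\xi\in F$,
$$r_\xi^u(T_\gp f)=\chi_{\vec m}(\varpi)\,r_{\varpi\xi}^{x^{-1}u}(f)
+\chi_{\vec k+\vec m-\vec1}(\varpi)\,r_{\varpi^{-1}\xi}^{xu}(S_\varpi f).$$
\item The operator $T_\gp$ preserves cusp forms.
\item The operators $T_\gp$, for the primes $\gp|p$ satisfying
{\rm(\ref{eqn:ineq})}, commute.
\end{enumerate}
\end{theorem}

\begin{proof}
The maps $\psi^*$ and $\mathrm{st}$ are morphisms of vector bundles on flat
$\CO$-schemes. Their compatibility with change of level and with the actions of
$\CO_{F,(p),+}^\times$ and $\GL_2(\Ap)$ can therefore be checked over $K$,
where it is clear. Compatibility with base-change holds by construction, and
(a) is the classical definition. This proves~(1).

For split $g$, put $g_1=\diag(x^{-1},1)g$ and $g_2=\diag(1,x^{-1})g$. Put also
$$\epsilon_1=\chi_{\vec m}(\varpi),\qquad
\epsilon_2=(\Nm\gp)^{-1}\chi_{\vec k+\vec m}(\varpi);$$
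these lie in $\CO$ by (\ref{eqn:ineq}). We will deduce the remaining assertions
from the formula
\begin{equation}\label{eqn:formula}
r_\xi(T_\gp f,g)=\epsilon_1\,r_{\varpi\xi}(f,g_1)
+\epsilon_2\,r_{\varpi^{-1}\xi}(f,g_2).
\end{equation}

Let $\Lambda=\Lambda(M_g)$ and $\Lambda'=\Lambda(\gp^{-1}M_g)$. Then $\Lambda'$
is free over $\Lambda$ on the $q^\xi$, for $\xi$ in a set of representatives of
$\gp^{-1}M_g/M_g$. Its trace is therefore $\Nm\gp\cdot\pr$, where
$\pr:\Lambda'\to\Lambda$ discards the terms with $\xi\notin M_g$.

We have $H_{g_1}=\varpi\gp^{-1}J\times I$ and
$H_{g_2}=J\times\varpi\gp^{-1}I$. The matrices $\diag(\varpi,1)$ and
$\diag(1,\varpi)$ thus define points $P_1\in X(\Lambda')$ and
$P_2\in X(\Lambda)$ lying over $\Tate_g$. At these points $\psi^*$ acts on
$\CA$ by $\epsilon_1$ and $\Nm\gp\cdot\epsilon_2$ respectively, and
\begin{equation}\label{eqn:values}
P_1^*\pi_2^*f=\sum_\xi r_{\varpi\xi}(f,g_1)q^\xi,\qquad
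P_2^*\pi_2^*f=\sum_\xi r_{\varpi^{-1}\xi}(f,g_2)q^\xi.
\end{equation}
Over an algebraic closure of the fraction field of $\Lambda$, the kernel at
$P_2$ is the toric line in $\Tate_g[\gp]$, and the kernels at the $\Nm\gp$
conjugates of $P_1$ are its complements. So these points make up the fibre of
$\pi_1$.

Let $E$ be the $\Lambda$-module obtained by pulling back
$\pi_{1,*}\pi_2^*\CA$ along $\Tate_g$. We claim that
\begin{equation}\label{eqn:t}
t=\epsilon_1\pr\circ\,P_1^*+\epsilon_2P_2^*\quad
\text{as maps $E\to\Lambda$}.
\end{equation}
Both sides are $\Lambda$-linear, so it suffices to compare them over the
fraction field. There the claim follows from (a) and our description of the
fibre. By (b), we may tensor (\ref{eqn:t}) with $R$ and apply it to
$\pi_2^*f$. In view of (\ref{eqn:values}), this gives (\ref{eqn:formula}).

If $g=\diag(u,1)$, then $g_1=\diag(x^{-1}u,1)$ and $g_2=\diag(xu,1)x^{-1}$. By
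(\ref{eqn:centre}) we have $r_\xi(f,g_2)=\|x\|\,r_\xi^{xu}(S_\varpi f)$, and
$\|x\|\epsilon_2=\chi_{\vec k+\vec m-\vec1}(\varpi)$. This proves~(2). Taking
$\xi=0$ in (\ref{eqn:formula}) proves~(3). Finally, (\ref{eqn:formula})
expresses $T_\gp$ as a linear combination, with constant coefficients, of
substitutions $(\xi,g)\mapsto(a\xi,\gamma g)$ with $a\in F^\times$ and $\gamma$
diagonal. Such substitutions commute, so the $q$-expansion Principle gives~(4).
\end{proof}

\end{document}
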